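\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}^1(\mathbf{Q})}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\theoremstyle{definition}
\newtheorem{rems}{Remarks}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{An elementary proof of the level compatibility of Sharifi's map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lecouturier and Wang used motivic cohomology to compare Sharifi's maps of levels $Mp$ and $M$, for a prime $p$. We give a short proof of their theorem which stays inside the $K_2$-groups of cyclotomic fields. It uses only the Steinberg relation and the formal properties of the norm.
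\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and notation}\label{sec_intro}

Sharifi's map, introduced by Busuioc \cite{Busuioc} and Sharifi \cite{Sharifi}, takes Manin symbols to Steinberg symbols of cyclotomic units. Its definition does not show how it depends on the level, because degeneracy maps do not preserve Manin symbols. Lecouturier and Wang \cite{LW} determined this dependence by means of the motivic cocycle of Sharifi and Venkatesh \cite{SV}. The purpose of this note is to prove their theorem by a direct computation with roots of unity. We first fix the notation needed to state it.

Let $\mu \subset \overline{\Q}^{\times}$ be the group of all roots of unity. Choose primitive $N$th roots of unity $\zeta_N$ with $\zeta_{Nk}^k = \zeta_N$ for all $N,k \geq 1$. For $d$ prime to $N$, let $\sigma_d$ be the automorphism $\zeta_N \mapsto \zeta_N^d$ of $\Q(\zeta_N)$.

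Let $N \geq 4$, and let $C_N = \Gamma_1(N) \backslash \PP$ be the set of cusps of $X_1(N)$. For $\alpha, \beta \in \PP$, the geodesic from $\alpha$ to $\beta$ has a class $\{\alpha, \beta\} \in H_1(X_1(N), C_N, \Z)$. For $C \subset C_N$, the group $H_1(X_1(N), C, \Z)$ consists of the classes with boundary supported on $C$. If $C$ is nonempty, it is generated by the $\{\alpha,\beta\}$ with $\alpha$ and $\beta$ above $C$ (see \cite[\S 1]{Manin}). The diamond operator $\langle d \rangle$ is induced by any element of $\Gamma_0(N)$ with lower right entry congruent to $d$ modulo $N$. Put
$$P_N = \{ a/b \in \PP : \gcd(a,b) = 1,\ \gcd(b,N) > 1 \},$$
a set which contains $\infty = 1/0$, and let $C_N^0$ be its image in $C_N$. Thus $C_N^0$ consists of the cusps not above the cusp $0$ of $X_0(N)$, or equivalently of those having no representative with numerator divisible by $N$.

If $A$ is a cyclotomic field or a ring $\Z[\zeta_N, \frac1N]$, let $\K(A)$ be the group of coinvariants of complex conjugation on $K_2(A) \otimes \Z[\frac12]$, written additively. Put $\K_N = \K(\Z[\zeta_N, \frac1N])$. Sharifi's map is the unique homomorphism $\varpi_N : H_1(X_1(N), C_N^0, \Z) \rightarrow \K_N$ such that
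\begin{equation}\label{eq_def}
\varpi_N\left(\left\{ -\frac{d}{Nb}, -\frac{c}{Na} \right\}\right) = \{1-\zeta_N^c, 1-\zeta_N^d\}
\end{equation}
for all $\mat abcd \in \SL_2(\Z)$ with $N \nmid c$ and $N \nmid d$. The right-hand side is a Steinberg symbol.

Now let $M \geq 4$ and let $p$ be a prime. We write $\pi_1, \pi_2 : X_1(Mp) \rightarrow X_1(M)$ for the maps induced by $\tau \mapsto \tau$ and $\tau \mapsto p\tau$. The group $\Delta = \Ker((\Z/Mp\Z)^{\times} \rightarrow (\Z/M\Z)^{\times})$ acts on $X_1(Mp)$ by diamond operators, and $\pi_i \circ \langle \delta \rangle = \pi_i$ for $\delta \in \Delta$. As usual we regard $\K_N$ as a subgroup of $\K(\Q(\zeta_N))$, by the localization sequence and the vanishing of $K_2$ of finite fields. The identities below are equalities in $\K(\Q(\zeta_M))$, and $\Norm$ without a subscript is the norm from $\Q(\zeta_{Mp})$ to $\Q(\zeta_M)$.

\begin{thm}\label{main_thm}
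Let $M \geq 4$, let $p$ be any prime, and let $C \subset C_{Mp}^0$. Suppose that
\begin{center}
\textup{(a)} $C$ lies in a single $\Delta$-orbit, \qquad or \qquad \textup{(b)} $\pi_1(C) \subset C_M^0$.
\end{center}
Let $\theta \in H_1(X_1(Mp), C, \Z)$.
\begin{enumerate}
\item\label{main_i} If $p \mid M$, then $\Norm(\varpi_{Mp}(\theta)) = \varpi_M(\pi_1 \theta)$.
\item\label{main_ii} If $p \nmid M$, then $\Norm(\varpi_{Mp}(\theta)) = \varpi_M(\pi_1 \theta - \langle p \rangle \pi_2 \theta)$.
\end{enumerate}
\end{thm}

\begin{rems}
\begin{enumerate}
\item Under (a), the classes $\pi_i\theta$ lie in $H_1(X_1(M),\Z)$, and the statement is \cite[Theorem 1.1]{LW}. Our argument gives (b) first. When $p \mid M$, condition (b) always holds, so one may take $C = C_{Mp}^0$.

\item Before \cite{LW}, part (\ref{main_i}) had been obtained with $\Z_p$-coefficients by Fukaya and Kato \cite[Theorem 5.2.3]{FK}. Part (\ref{main_ii}) had been obtained by Williams \cite{Williams}, for absolute homology with $\Z_\ell$-coefficients and $\ell \mid M$.

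\item The proof in \cite{LW} starts from the cocycle of \cite{SV}, whose values lie in a quotient of the trace-fixed part of $K_2(\Q(z_1,z_2))$ and are determined by their residues. It specializes this cocycle using base change in motivic cohomology, passes from cocycles to relative homology, and identifies the result with $\varpi_N$ through \cite{SV}. None of these steps is needed here.

\item The closest earlier method is that of Xu \cite{Xu}; see also the account in \cite{Sharifi_lens} and the related constructions in \cite[\S 4]{CRR} and \cite{BPPS}. Xu replaces the cocycle by a modular symbol made of pushforwards of $\{1-z_1, 1-z_2\}$ under integer matrices. That idea is his, and Proposition \ref{prop_formula} is the counterpart of his formula at a torsion point. Xu works on $\mathbf{G}_m^2$: the relations are proved with Bloch's cycle complex (or with tame symbols in \cite{Sharifi_lens}), and the classes are then spread out in motivic cohomology and pulled back to the torsion point.

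\item Our simplification is to dispense with the geometry altogether. We define pushforwards as finite sums of norms between cyclotomic fields and check the relations there. No function field, residue map or specialization occurs, and no result of \cite{FK, LW, SV, Xu} is used.
\end{enumerate}
\end{rems}

The application of level compatibility given in \cite{LW} also follows from Proposition \ref{prop_formula}, in the following stronger form.

\begin{thm}\label{thm_U}
Let $M \geq 4$ and let $\ell$ be a prime dividing $M$. Then $\varpi_M \circ (U_\ell - 1) = 0$ on $H_1(X_1(M), C_M^0, \Z)$.
\end{thm}

\begin{rems}
\begin{enumerate}
\item In \cite[Theorem 1.2]{LW} this is deduced from the work of Fukaya and Kato, for absolute homology and with $6$ inverted.
\item The statement above is due to Xu \cite{Xu}, as is the idea of computing Hecke operators on torsion points. We include it because the proof takes only a few more lines.
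\end{enumerate}
\end{rems}

Section \ref{sec_reminders} collects what we need about $K_2$. Section \ref{sec_formula} gives a formula for $\varpi_N$ on an arbitrary modular symbol with endpoints in $P_N$. Both theorems are read off from this formula in section \ref{sec_proofs}.

\section{Reminders on Steinberg symbols and norms}\label{sec_reminders}

We use the following textbook facts (see \cite[\S\S 8, 9 and 14]{Milnor} or \cite[Chapter 7]{GS}). For a field $F$, the Steinberg symbol $F^{\times} \times F^{\times} \rightarrow K_2(F)$ is bimultiplicative and antisymmetric, and $\{u,v\} = 0$ if $u+v=1$. For a finite extension $E/F$ there is a homomorphism $\Norm_{E/F} : K_2(E) \rightarrow K_2(F)$, equal to the identity if $E = F$. These norms are transitive in towers, are compatible with isomorphisms of extensions, and satisfy the projection formula
$$\Norm_{E/F}\{u,v\} = \{\Norm_{E/F}(u), v\} \qquad (u \in E^{\times},\ v \in F^{\times}).$$
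In particular, norms between cyclotomic fields commute with complex conjugation, so all of this passes to the groups $\K(F)$.

For $x, y \in \mu$, put
$$\phi(x,y) = \{1-x, 1-y\} \in \K(\Q(x,y))$$
if $x, y \neq 1$, and $\phi(x,y) = 0$ otherwise. The next lemma is the computation by which Busuioc and Sharifi check that \eqref{eq_def} respects Manin's relations.

\begin{lem}\label{lem_steinberg}
Let $x, y \in \mu$ be different from $1$. Then $\phi(y,x) = -\phi(x,y)$ and $\phi(x^{-1},y) = \phi(x,y)$. If moreover $x \neq y$, then
\begin{equation}\label{eq_three}
\phi(x,y) = \phi(x/y, y) + \phi(x, y/x).
\end{equation}
\end{lem}

\begin{proof}
All these pairs generate the same field $F$, and we compute in $\K(F)$, where $2$ is invertible. Antisymmetry gives the first identity and shows that $\{u,u\} = 0$. As the roots of unity of $F$ form a cyclic group, the symbol of any two of them vanishes. For a root of unity $t \in F$, complex conjugation now gives
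$$\{t, 1-y\} = \{t^{-1}, -y^{-1}(1-y)\} = -\{t, 1-y\},$$
so $\{t, 1-y\} = 0$. Since $1-x^{-1} = -x^{-1}(1-x)$, the second identity follows. Finally, the Steinberg relation applied to
$$\frac{1-x}{1-x/y} + \frac{1-y}{1-y/x} = 1$$
gives $\phi(x,y) - \phi(x/y,y) - \phi(x,y/x) + \{1-x/y, 1-y/x\} = 0$. By the second identity, the last term equals $\{1-y/x, 1-y/x\} = 0$.
\end{proof}

\section{From roots of unity to relative homology}\label{sec_formula}

From now on, a \emph{matrix} is a $2 \times 2$ integer matrix with nonzero determinant. A matrix $g = \mat abcd$ acts on the left on $\PP$ by $\alpha \mapsto (a\alpha+b)/(c\alpha+d)$, and on $\mu \times \mu$ by
$$g(x,y) = (x^ay^b, x^cy^d).$$
The second map has finite fibres and commutes with $\Gal(\overline{\Q}/\Q)$. If $gw = z$, then $\Q(z) \subset \Q(w)$.

A \emph{family} is a function $f$ which assigns to each $z \in \mu \times \mu$ an element $f(z) \in \K(\Q(z))$, with $f(\sigma z) = \sigma f(z)$ for all $\sigma \in \Gal(\overline{\Q}/\Q)$. For instance, $\phi$ is a family. Given a family $f$ and a matrix $g$, define a family $g_*f$ by
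\begin{equation}\label{eq_push}
(g_*f)(z) = \sideset{}{'}\sum_{gw = z} \Norm_{\Q(w)/\Q(z)} f(w).
\end{equation}
The prime means that we take one solution $w$ in each conjugacy class over $\Q(z)$; conjugate solutions give the same term. If $g \in \GL_2(\Z)$, then $(g_*f)(z) = f(g^{-1}z)$. For any two matrices we have
\begin{equation}\label{eq_trans}
(gh)_* f = g_*(h_*f).
\end{equation}
Indeed, choose the solutions of $gw = z$ up to conjugacy over $\Q(z)$, and for each of them choose the solutions of $hw' = w$ up to conjugacy over $\Q(w)$. This lists the solutions of $ghw' = z$ exactly once up to conjugacy over $\Q(z)$, so \eqref{eq_trans} is the transitivity of the norm.

We say that $z \in \mu\times\mu$ \emph{avoids} the point $r/s \in \PP$ if $z$ is not of the form $(t^r,t^s)$ with $t \in \mu$. Since $\mu$ is divisible, this does not depend on the integers $r,s$ chosen to represent the point. It follows that if $gw$ avoids $g\alpha$, then $w$ avoids $\alpha$. The pair $(x,y)$ avoids $0$, $\infty$ or $1$ exactly when $x \neq 1$, $y \neq 1$ or $x \neq y$, respectively.

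\begin{lem}\label{lem_symbol}
Let $z \in \mu\times\mu$ avoid $\alpha, \beta, \gamma \in \PP$.
\begin{enumerate}
\item If $\alpha \neq \beta$, the element $S_z(\alpha,\beta) = (h_*\phi)(z)$ is the same for all matrices $h$ with $h(\infty) = \alpha$ and $h(0) = \beta$.
\item With the convention $S_z(\alpha,\alpha) = 0$, we have $S_z(\alpha,\gamma) = S_z(\alpha,\beta) + S_z(\beta,\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Every $(x,y)$ in the fibre $h^{-1}(z)$ avoids $0$ and $\infty$, so $x,y \neq 1$. Let $g = \mat k001$ with $k \geq 1$. The projection formula gives
$$(g_*\phi)(x,y) = \sideset{}{'}\sum_{t^k = x} \Norm_{\Q(t,y)/\Q(x,y)} \{1-t, 1-y\} = \Big\{ \prod_{t^k = x} (1-t),\, 1-y \Big\} = \{1-x,1-y\}.$$
Thus $g_*\phi = \phi$ on $h^{-1}(z)$. The same holds for $k=-1$ by Lemma \ref{lem_steinberg}, and then for $g = \mat 100k$ by antisymmetry. By \eqref{eq_trans}, multiplying a column of $h$ by a nonzero integer therefore leaves $(h_*\phi)(z)$ unchanged. Any two choices of $h$ have proportional columns, so such operations make them equal.

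(2) Exchanging the columns of $h$ gives $S_z(\beta,\alpha) = -S_z(\alpha,\beta)$, by \eqref{eq_trans} and the antisymmetry of $\phi$. So we may assume that $\alpha,\beta,\gamma$ are distinct. Choose a matrix $h$ sending $\infty, 1, 0$ to $\alpha,\beta,\gamma$. Every $(x,y) \in h^{-1}(z)$ satisfies $x,y \neq 1$ and $x \neq y$, so \eqref{eq_three} says that
$$\phi = u_*\phi + v_*\phi \quad \text{on } h^{-1}(z), \qquad \text{where } u = \mat 1101,\ v = \mat 1011.$$
Hence $(h_*\phi)(z) = ((hu)_*\phi)(z) + ((hv)_*\phi)(z)$. This is the required identity, because $h$, $hu$ and $hv$ send $(\infty,0)$ to $(\alpha,\gamma)$, $(\alpha,\beta)$ and $(\beta,\gamma)$.
\end{proof}

\begin{prop}\label{prop_formula}
Let $N \geq 4$ and let $\alpha, \beta \in P_N$ be distinct. For every matrix $h$ with $h(\infty) = N\alpha$ and $h(0) = N\beta$, we have
$$\varpi_N(\{\alpha,\beta\}) = (h_*\phi)(1,\zeta_N).$$
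\end{prop}

\begin{proof}
In this proof fractions are in lowest terms. The numerator of $N \cdot a/b$ is $Na/\gcd(b,N)$, which is divisible by $N$ exactly when $\gcd(b,N)=1$. So $V = N \cdot P_N$ is the set of fractions $r/s$ with $N \nmid r$. The point $z = (1,\zeta_N)$ avoids all of them, since $z = (t^r,t^s)$ would give $\zeta_N^r = 1$. We must show that
\begin{equation}\label{eq_compare}
\varpi_N(\{\rho/N, \rho'/N\}) = S_z(\rho,\rho') \qquad \text{for all } \rho, \rho' \in V.
\end{equation}

Call $r/s$ and $r'/s'$ \emph{neighbours} if $rs'-r's = \pm 1$. Two neighbours in $V$ can be written $\rho = -d/b$ and $\rho' = -c/a$ with $ad-bc=1$, $N \nmid c$ and $N \nmid d$. The matrix $\mat{d}{-c}{-b}{a} \in \SL_2(\Z)$ sends $\infty, 0$ to $\rho,\rho'$, and it sends $(\zeta_N^c, \zeta_N^d)$ to $z$. So $S_z(\rho,\rho') = \phi(\zeta_N^c,\zeta_N^d)$, and for neighbours \eqref{eq_compare} is the definition \eqref{eq_def}.

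By Lemma \ref{lem_symbol}, both sides of \eqref{eq_compare} are additive along chains in $V$. It remains to join each $r/s \in V$ to $\infty$ by a chain of neighbours in $V$. This is a form of Manin's continued fraction argument, like the connecting sequences of \cite{SV}. Take $r>0$ and use induction on $r$. If $r=1$, use the fact that $1/n$ and $1/(n+1)$ are neighbours for all $n \in \Z$. If $r>1$, choose $r',s'$ with $rs'-r's=1$ and $0<r'<r$. Both $r'/s'$ and $(r-r')/(s-s')$ are neighbours of $r/s$ with smaller positive numerator. Since $N \nmid r$, at least one of them lies in $V$.
\end{proof}

The proposition also gives the familiar rule
\begin{equation}\label{eq_diamond}
\varpi_N \circ \langle d \rangle = \sigma_d^{-1} \circ \varpi_N.
\end{equation}
Indeed, applying $\mat{a}{b}{Nc}{d} \in \Gamma_0(N)$ to $\alpha$ and $\beta$ replaces $h$ by $gh$, where $g = \mat{a}{Nb}{c}{d} \in \SL_2(\Z)$, and we have $g^{-1}(1,\zeta_N) = (1,\zeta_N^a) = \sigma_d^{-1}(1,\zeta_N)$.

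\section{Proofs of the theorems}\label{sec_proofs}

We begin with Theorem \ref{main_thm} under condition (b). It suffices to treat $\theta = \{\alpha,\beta\}$, where $\alpha$ and $\beta$ are distinct elements of $P_M \subset P_{Mp}$. Choose a matrix $h$ sending $\infty, 0$ to $Mp\alpha, Mp\beta$, and put $f = h_*\phi$. By Proposition \ref{prop_formula} at level $Mp$,
$$\varpi_{Mp}(\theta) = f(1,\zeta_{Mp}).$$
The matrix $\mat 100p h$ sends $\infty,0$ to $M\alpha, M\beta$. So the same proposition at level $M$, together with \eqref{eq_push} and \eqref{eq_trans}, gives
\begin{equation}\label{eq_key}
\varpi_M(\pi_1\theta) = \sideset{}{'}\sum_{t^p = \zeta_M} \Norm_{\Q(t)/\Q(\zeta_M)} f(1,t).
\end{equation}
We now sort the $p$th roots of $\zeta_M$ into conjugacy classes over $\Q(\zeta_M)$.

\subsection{The case $p \mid M$}
Here $\zeta_{Mp}$ has degree $p$ over $\Q(\zeta_M)$, so there is one class, and \eqref{eq_key} reads
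$$\varpi_M(\pi_1\theta) = \Norm(\varpi_{Mp}(\theta)).$$
Since $P_{Mp} = P_M$, every $C \subset C_{Mp}^0$ satisfies (b). This proves Theorem \ref{main_thm} (\ref{main_i}). \qed

\subsection{The case $p \nmid M$}
Here $\zeta_{Mp}$ has degree $p-1$ over $\Q(\zeta_M)$, and the one remaining $p$th root of $\zeta_M$ is $\sigma_p^{-1}(\zeta_M) \in \Q(\zeta_M)$. So \eqref{eq_key} reads
$$\varpi_M(\pi_1\theta) = \Norm(\varpi_{Mp}(\theta)) + \sigma_p^{-1} f(1,\zeta_M).$$
As $p \nmid M$, the points $p\alpha$ and $p\beta$ lie in $P_M$. Proposition \ref{prop_formula}, applied at level $M$ to $h$ itself, gives $f(1,\zeta_M) = \varpi_M(\{p\alpha,p\beta\}) = \varpi_M(\pi_2\theta)$. By \eqref{eq_diamond}, the last term above is $\varpi_M(\langle p \rangle \pi_2\theta)$. This proves Theorem \ref{main_thm} (\ref{main_ii}) under (b).

Condition (a) reduces to (b) by the change of base point used in \cite[\S 4.1]{LW}. Suppose that $C$ lies in the $\Delta$-orbit of the cusp $[\alpha]$, with $\alpha \in P_{Mp}$, and let $\theta \in H_1(X_1(Mp),C,\Z)$. The boundary of $\theta$ has degree zero, so it equals $\sum_{\delta \in \Delta} n_\delta (\langle\delta\rangle - 1)[\alpha]$ for some integers $n_\delta$. Put
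$$\theta' = \sum_{\delta \in \Delta} n_\delta (\langle \delta \rangle - 1)\{\infty,\alpha\}.$$
The boundary of $\theta - \theta'$ is supported on the $\Delta$-orbit of $[\infty]$. This orbit satisfies (b), so the identity holds for $\theta-\theta'$. For $\theta'$, both of its sides vanish. Indeed, $\pi_1\theta' = \pi_2\theta' = 0$ because $\pi_i \circ \langle\delta\rangle = \pi_i$, and $\Norm(\varpi_{Mp}(\theta')) = 0$ by \eqref{eq_diamond} because each $\sigma_\delta$ fixes $\Q(\zeta_M)$. Hence the identity holds for $\theta$, and Theorem \ref{main_thm} is proved. \qed

\subsection{Proof of Theorem \ref{thm_U}}
Let $\alpha,\beta \in P_M$ be distinct. By definition,
$$U_\ell\{\alpha,\beta\} = \sum_{j=0}^{\ell-1} \left\{ \frac{\alpha+j}{\ell}, \frac{\beta+j}{\ell} \right\}.$$
These endpoints lie in $P_M$, since the denominator of $(\alpha+j)/\ell$ is a multiple of that of $\alpha$. Let $h$ send $\infty,0$ to $M\alpha,M\beta$, and put $g_j = \mat{1}{Mj}{0}{\ell}$. Then $g_jh$ sends $\infty, 0$ to $M(\alpha+j)/\ell$, $M(\beta+j)/\ell$.

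Since $\ell \mid M$, the equation $t^\ell = \zeta_M$ implies $t^M = \zeta_\ell$. The fibre of $g_j$ above $(1,\zeta_M)$ therefore consists of the points $(\zeta_\ell^{-j}, t)$ with $t^\ell = \zeta_M$. As $j$ varies, these sets partition the fibre of the scalar matrix $\ell$ above $(1,\zeta_M)$. By Proposition \ref{prop_formula} and \eqref{eq_trans},
$$\varpi_M(U_\ell\{\alpha,\beta\}) = \sum_{j=0}^{\ell-1} ((g_j)_*h_*\phi)(1,\zeta_M) = ((\ell h)_*\phi)(1,\zeta_M) = \varpi_M(\{\alpha,\beta\}),$$
where the last equality holds because $\ell h$ also sends $\infty,0$ to $M\alpha,M\beta$. \qed

\begin{thebibliography}{99}

\bibitem{Busuioc}
C.~Busuioc, \emph{The Steinberg symbol and special values of $L$-functions}, Trans. Amer. Math. Soc. \textbf{360} (2008), 5999--6015.

\bibitem{BPPS}
C.~Busuioc, J.~Park, O.~Patashnick and G.~Stevens, \emph{Modular symbols with values in Beilinson--Kato distributions}, arXiv:2311.14620.

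\bibitem{CRR}
S.~Charlton, D.~Radchenko and D.~Rudenko, \emph{Multiple polylogarithms and the Steinberg module}, arXiv:2505.02202.

\bibitem{FK}
T.~Fukaya and K.~Kato, \emph{On conjectures of Sharifi}, Kyoto J. Math. \textbf{64} (2024), 277--420.

\bibitem{GS}
P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, 2nd ed., Cambridge Stud. Adv. Math. \textbf{165}, Cambridge University Press, 2017.

\bibitem{LW}
E.~Lecouturier and J.~Wang, \emph{Level compatibility in Sharifi's conjecture}, Canad. Math. Bull. \textbf{66} (2023). Numbering refers to arXiv:2208.06921.

\bibitem{Manin}
Ju.~I.~Manin, \emph{Parabolic points and zeta functions of modular curves}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972), 19--66.

\bibitem{Milnor}
J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Stud. \textbf{72}, Princeton University Press, 1971.

\bibitem{Sharifi}
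R.~Sharifi, \emph{A reciprocity map and the two-variable $p$-adic $L$-function}, Ann. of Math. (2) \textbf{173} (2011), 251--300.

\bibitem{Sharifi_lens}
R.~Sharifi, \emph{Through the lens of the Eisenstein ideal}, arXiv:2610.04943.

\bibitem{SV}
R.~Sharifi and A.~Venkatesh, \emph{Eisenstein cocycles in motivic cohomology}, Compos. Math. \textbf{160} (2024), 2407--2479.

\bibitem{Williams}
R.~Scott Williams, \emph{Level compatibility in the passage from modular symbols to cup products}, Res. Number Theory \textbf{7} (2021).

\bibitem{Xu}
P.~Xu, \emph{Symbols for toric Eisenstein cocycles and arithmetic applications}, arXiv:2402.00294.

\end{thebibliography}

\end{document}
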